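\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{algor}[thm]{Algorithm}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{bohl}{Bohl's Theorem}
\newtheorem*{nazarov}{Nazarov's Inequality}

\renewcommand{\qed}{$\blacksquare$}
\newcommand{\dia}{$\diamond$}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\np}{\mathbf{NP}}
\newcommand{\conp}{\mathbf{coNP}}

\title[Fewnomials and the Unit Circle]{Sharp Complexity Thresholds for Locating the Roots of Fewnomials Relative to the Unit Circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

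\begin{abstract}
Suppose $f\in\Z[x]$ has at most $t$ terms, degree $d$, and coefficients bounded in absolute value by $H$. We show that counting the roots of $f$ in the unit disc takes time polynomial in $\log(dH)$ when $t\le 3$, and is $\#\pp$-hard when $t\ge 4$. We also show that the largest absolute value of a root can be approximated in polynomial time when $t\le 4$, and that this is $\np$-hard when $t\ge 5$. In particular, Schur stability is $\conp$-hard for pentanomials. All our algorithms and reductions are deterministic.
\end{abstract}

\maketitle

\section{Introduction}
How many roots does a polynomial have in the unit disc, and how large is its largest root? These questions govern the stability and growth of linear recurrences, and the Schur--Cohn test \cite{cohn} answers them in time polynomial in the degree. However, a recurrence with a few long lags has a characteristic polynomial with few terms and enormous degree, so one would like to spend time polynomial in the {\em logarithm} of the degree. For trinomials there is a counting formula, found by Bohl in 1908 \cite{bohl}. No comparable formula has been found for four terms. Here we determine, for each of the two questions, the number of terms at which polynomial time becomes impossible unless $\pp=\np$.

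By a {\em $t$-nomial} we mean a non-constant polynomial with at most $t$ monomial terms. The cases $t=3,4,5$ are {\em trinomials}, {\em tetranomials}, and {\em pentanomials}. Suppose $f\in\Z[x]$ is a $t$-nomial of degree $d$ whose coefficients have absolute value at most $H$, where $H\ge 3$. Exponents and coefficients are written in binary, so for fixed $t$ the input has $O(\log(dH))$ bits. Let $\D$ be the open unit disc, and set
\begin{align*}
N(f)&:=\text{the number of roots of $f$ in $\D$, counted with multiplicity},\\
\rho(f)&:=\max\{|\zeta| \;:\; \zeta\in\C,\ f(\zeta)=0\}.
\end{align*}
We call $f$ {\em Schur stable} when $\rho(f)<1$. Running times are measured on a deterministic Turing machine, and implied constants are absolute.

\begin{thm}\label{thm:count}\mbox{}
\begin{enumerate}
\item For trinomials, $N(f)$ can be computed in time $(\log(dH))^{O(1)}$.
\item For tetranomials, computing $N(f)$ is $\#\pp$-hard. This remains true for inputs with no root within distance $d^{-4}$ of the unit circle.
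\end{enumerate}
\end{thm}

\begin{thm}\label{thm:radius}\mbox{}
\begin{enumerate}
\item For tetranomials, a rational number within $2^{-\ell}$ of $\rho(f)$ can be computed in time $(\ell+\log(dH))^{O(1)}$.
\item For pentanomials, it is $\np$-hard to distinguish $\rho(f)>1+d^{-4}$ from $\rho(f)<1-d^{-4}$. In particular, deciding Schur stability is $\conp$-hard.
\end{enumerate}
\end{thm}

\noindent
Both theorems are proved in Section \ref{sec:proof}. The hard instances are built in Section \ref{sec:cross}, and the tetranomial algorithm in Section \ref{sec:algor}. Our algorithms need no genericity assumption.

Thus the growth rate of a recurrence $y_n=\sum_j c_jy_{n-a_j}$ can be approximated efficiently when there are three lags, while with four lags even its stability is hard to decide. We also obtain a lower bound for the logarithmic {\em Mahler measure} $\mathrm{m}(f):=\frac{1}{2\pi}\int_0^{2\pi}\log|f(e^{i\theta})|\,d\theta$.

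\begin{cor}\label{cor:mahler}
Given a tetranomial $f\in\Z[x]$, and $\ell$ in unary, it is $\#\pp$-hard to approximate $\mathrm{m}(f)$ within $2^{-\ell}$.
\end{cor}

\begin{rem}
Theorem \ref{thm:radius}(1) decides the stability of a tetranomial with $\rho(f)\neq 1$ in time polynomial in $\log(dH)$ and $\big|\log|\rho(f)-1|\big|$. We do not know whether the latter quantity is polynomially bounded. So our threshold for approximating $\rho(f)$ is sharp, but the complexity of the {\em exact} stability test remains open in the single case $t=4$. \dia
\end{rem}

\begin{ex}
Consider $f=5x^{1000000001}+4x^{1000000000}+3$. Bohl's Theorem (see Section \ref{sub:bohl}) says that $N(f)$ is the number of integers at distance less than
\[ \omega=\frac{1000000001}{4}+10^9\cdot\frac{\arctan(4/3)}{2\pi}=397583617.900\ldots \]
from $1/2$. So $N(f)=795167236$. If any efficiently computable formula did the same job for polynomials of the shape $c_0(1+x^{2r})+c_1x^m(2-x)$ then, by Lemma \ref{lemma:four} below, we could count the solutions of any {\sc Subset Sum} instance in polynomial time. \dia
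\end{ex}

Bounds for the smallest root of a polynomial with few terms go back to Landau \cite{landau} and Fej\'er \cite{fejer}. Exact results have concentrated on trinomials. Their stability regions are described in \cite{kuruklis,cj,cf,bbn}, and Theobald and de Wolff \cite{tdw} describe how the norms of their roots depend on the coefficients. The latter authors call the extension of their results to general supports widely open. On the complexity side, Plaisted proved that detecting a root on the unit circle is $\np$-hard for sparse polynomials \cite{plaisted}, but the number of terms in his reduction grows with the input. To our knowledge, neither a polynomial-time algorithm nor a hardness result was known for $N(f)$ or $\rho(f)$ for any fixed $t\ge 4$.

It is instructive to compare with real roots. These can be counted in polynomial time for trinomials \cite{brs,koiran}, and for generic systems supported on circuits in fixed dimension \cite{rojas}. Those papers use lower bounds for linear forms in logarithms to turn a numerical evaluation into an exact count. Theorem \ref{thm:count}(1) is a short application of that technique to Bohl's formula, so our main contributions are the other three assertions. For any number of terms, Jindal and Sagraloff enclose all the real roots in discs of radius $2^{-\ell}$ in polynomial time \cite{js}. Hence the only obstacle to counting real roots is that roots may be extremely close together. Theorem \ref{thm:count}(2) shows that counting in a disc is hard even when precision is no obstacle.

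Our hardness proofs follow the curve $\theta\mapsto f(e^{i\theta})$. After a normalization, it meets the real axis at angles $\theta_k$ that form an arithmetic progression up to a tiny correction, which is cubic in $k$. A term of much higher degree magnifies this correction, and each crossing then tests whether $k$ solves a cubic congruence. Such congruences encode {\sc Subset Sum}, by a variant of a construction of Manders and Adleman \cite{ma}.

Our algorithm for $\rho(f)$ rests on a different fact: up to a constant dilation, the phases of the monomials that allow a root in $\D$ form an ellipsoid. As in Lenstra's algorithm for integer programming \cite{lenstra}, either a root must exist or the search is confined to a bounded number of lattice hyperplanes. For tetranomials this leaves one integer unknown, which we handle by real quantifier elimination.

\section{Background}\label{sec:back}
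\subsection{Trinomials and Linear Forms in Logarithms}\label{sub:bohl}
We use Bohl's result in the form given in \cite[Thm.\ 1.1]{bbn}.

\begin{bohl}
Suppose $f=c_0+c_1x^m+c_2x^n$ with $c_0c_1c_2\neq 0$, $0<m<n$, and $\gcd(m,n)=1$. If one of the $|c_j|$ exceeds the sum of the other two, then $N(f)$ is the exponent of the corresponding term. Otherwise, form the (possibly degenerate) triangle with sides $|c_0|,|c_1|,|c_2|$, let $\omega_j$ be the angle opposite $|c_j|$, and set
\[ P:=\frac{n(\arg c_1-\arg c_0+\pi)-m(\arg c_2-\arg c_0+\pi)}{2\pi},\qquad
\omega:=\frac{n\omega_2+m\omega_1}{2\pi}. \]
Then $N(f)$ is the number of integers in the open interval $(P-\omega,P+\omega)$, with one exception: if $|c_1|=|c_0|+|c_2|$, $n|c_2|>m|c_1|$, and $P+\omega\in\Z$, then $N(f)=m$. \qed
\end{bohl}

Let $h(\cdot)$ denote the absolute logarithmic height. We need the following special case of a theorem of Baker and W\"ustholz.

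\begin{thm}\label{thm:bw} \cite{bw}
Suppose $\alpha_1,\alpha_2,\alpha_3\neq 0,1$ lie in a number field of degree at most $4$, and $b_1,b_2,b_3\in\Z$ have absolute value at most $B$, where $B\ge3$. Take principal logarithms and let $A_j:=\max\{1,h(\alpha_j),|\log\alpha_j|\}$. If $\sum_j b_j\log\alpha_j\neq 0$ then
\[ \log\Big|\sum_j b_j\log\alpha_j\Big|>-C_0A_1A_2A_3\log B, \]
where $C_0$ is an effective absolute constant. \qed
\end{thm}

We also use freely that $\pi$ and the elementary functions can be evaluated to $\ell$ bits in time polynomial in $\ell$ \cite{brent}.

\subsection{Winding Numbers}
When $f$ has no roots on the unit circle, $N(f)$ is the winding number of $\theta\mapsto f(e^{i\theta})$ about $0$. We will compute winding numbers by counting crossings of the real axis.

\begin{lemma}\label{lemma:wind}
Suppose $g:\R\to\C$ is smooth and $2\pi$-periodic, with $|g'|\le D$ for some $D\ge1$. Suppose $\mathrm{Im}\,g(\theta)=R(\theta)\sin\psi(\theta)$, where $R\ge 1/8$, $\psi$ is smooth and odd, $\psi'\ge1$, and $\psi(\theta+2\pi)=\psi(\theta)+2\pi m$ for an integer $m$. Let $\theta_k:=\psi^{-1}(\pi k)$, and assume $|g(\theta_k)|\ge\eps>0$ whenever $-m<k\le m$. Then $|g|\ge\eps/(26D)$ everywhere, and the winding number of $g$ about $0$ is
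\[ m-\#\{k\in\Z \;:\; -m<k\le m,\ (-1)^kg(\theta_k)<0\}. \]
\end{lemma}

\pf The $\theta_k$ with $-m<k\le m$ are exactly the points of $(-\pi,\pi]$ where $g$ is real. By periodicity, $|g(\theta_k)|\ge\eps$ for all $k\in\Z$. Given $\theta$, choose $k$ with $|\psi(\theta)-\pi k|\le\pi/2$. If $|\theta-\theta_k|\le\frac{\eps}{2D}$ then $|g(\theta)|\ge\eps/2$. Otherwise $|\mathrm{Im}\,g(\theta)|\ge\frac18\cdot\frac2\pi\cdot\frac{\eps}{2D}\ge\frac{\eps}{26D}$.

The curve crosses the real axis upward at the $m$ even indices and downward at the $m$ odd indices. Its winding number is the signed number of crossings of the positive half-axis. This is
\[ \big(m-\#\{k\text{ even}: g(\theta_k)<0\}\big)-\#\{k\text{ odd}: g(\theta_k)>0\}, \]
as claimed. \qed

\subsection{Subset Sums and Cubic Congruences}\label{sub:cubic}
An instance of {\sc Subset Sum} consists of positive integers $v_1,\ldots,v_n,\tau$. Let $\sigma$ be the number of $y\in\{0,1\}^n$ with $\sum_j y_jv_j=\tau$. Deciding whether $\sigma>0$ is $\np$-complete \cite{karp}, and computing $\sigma$ is $\#\pp$-complete \cite{simon,valiant}.

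Manders and Adleman encode subset sums as small solutions of a quadratic congruence \cite{ma}. The roots of a real polynomial are symmetric under conjugation, so the phases we meet will be odd functions. We therefore adapt their construction to an odd cubic.

\begin{lemma}\label{lemma:cubic}
From an instance of {\sc Subset Sum} we can compute, in polynomial time, positive integers $a,K,M$ with the following properties. The integer $M$ is even, and exceeds both $10K$ and any constant fixed in advance. The set
\[ S:=\{k\in\Z \;:\; |k|\le 10K,\ k^3-ak\equiv M/2 \pmod M\} \]
lies in $[-K,K]$ and has exactly $2\sigma$ elements.
\end{lemma}

\pf For $1\le j\le n$ let $u_j:=4^nv_j+4^{j-1}$ and $u_{n+j}:=4^{j-1}$. Let $T:=4^n\tau+\sum_{j=1}^n4^{j-1}$, which is odd. For $y\in\{-1,0,1\}^{2n}$ we have
\[ \sum_{j=1}^{2n}y_ju_j-T=\sum_{j=1}^n(y_j+y_{n+j}-1)4^{j-1}+4^n\Big(\sum_{j=1}^ny_jv_j-\tau\Big). \]
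Since $|y_j+y_{n+j}-1|\le3$, reducing modulo $4,4^2,\ldots,4^n$ in turn shows that this vanishes only if $y_j+y_{n+j}=1$ for all $j$. That forces $y_j\in\{0,1\}$. So exactly $\sigma$ vectors $y$ satisfy $\sum_j y_ju_j=T$, and by symmetry exactly $\sigma$ satisfy $\sum_j y_ju_j=-T$.

Let $U:=T+\sum_ju_j$. Let $M_0$ be the least power of $2$ exceeding both $2U^3$ and the constant fixed in advance. For $1\le j\le 2n$, let $\wp_j$ be the $j$th odd prime and $M_j$ its least power exceeding $44nM_0$. Set $M':=M_1\cdots M_{2n}$ and $M:=M_0M'$.

Two values $t_j\in\{1,\ldots,2M_0\}$ satisfy $t_jM'/M_j\equiv u_j \pmod{M_0}$. They differ by $M_0$, so we can choose one that is not divisible by $\wp_j$. Put $k_j:=t_jM'/M_j$ and $K:=\sum_jk_j$. Then $11K<M'$. Finally, choose $a\in\{1,\ldots,M\}$ by the Chinese Remainder Theorem so that
\[ a\equiv T^2+M_0/2\pmod{M_0},\qquad a\equiv k_j^2\pmod{M_j}\quad(1\le j\le 2n). \]
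All of this takes polynomial time.

Now suppose $|k|\le10K$. Modulo $M_j$, for $j\ge 1$, our congruence reads $k(k-k_j)(k+k_j)\equiv0$. The numbers $0,\pm k_j$ are distinct modulo $\wp_j$, so this holds if and only if $k\equiv y_jk_j\pmod{M_j}$ for a unique $y_j\in\{-1,0,1\}$. Since $M_j$ divides $k_i$ for $i\neq j$, the congruence holds modulo $M'$ if and only if $k\equiv\sum_jy_jk_j\pmod{M'}$ for a unique $y$. Since $11K<M'$, this means $k=\sum_jy_jk_j$. In particular $|k|\le K$.

For such $k$ we have $k\equiv s\pmod{M_0}$, where $s:=\sum_jy_ju_j$. As $M'$ is odd, the remaining condition is
\[ s(s^2-T^2)\equiv(s+1)M_0/2\pmod{M_0}. \]
The left side has absolute value at most $U^3<M_0/2$. So the condition holds if and only if the left side is $0$ and $s$ is odd, that is, if and only if $s=\pm T$. \qed

\subsection{Small Values of Fewnomials}
Our algorithm needs two analytic estimates. The first says that a very small value certifies a nearby root.

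\begin{lemma}\label{lemma:near}
Suppose $g\in\C[x]$ is a $t$-nomial of degree at most $D$ with $g(0)=1$, and $0<\eps\le1$. If $|g(z)|<\frac18\left(\frac{\eps}{tD}\right)^{t-1}$ then $g$ has a root $\zeta$ with $|\zeta-z|<\eps|z|$.
\end{lemma}

\pf Note that $z\ne0$. Let $P(y):=\prod_j(1-y/a_j)$, where $a_j$ ranges over the nonzero exponents of $g$. Then $|P(k)|\le t^{t-1}$ for $0\le k<t$. So Newton's forward difference formula gives
\[ P(y)=\sum_{k<t}\beta_k\,y(y-1)\cdots(y-k+1),\qquad |\beta_k|\le t^{t-1}2^k/k!. \]
The operator $\sum_k\beta_kx^k(d/dx)^k$ multiplies $x^a$ by $P(a)$. Hence $\sum_k\beta_kz^kg^{(k)}(z)=1$. If every root were at distance at least $\eps|z|$ from $z$, the product rule would give $|z^kg^{(k)}(z)|\le(D/\eps)^k|g(z)|$. We would then have $1\le e^2(tD/\eps)^{t-1}|g(z)|<1$. \qed

\medskip
The second is an analogue of an inequality of Rivlin \cite{rivlin}, with a constant independent of the degree. We derive it from Nazarov's form of Tur\'an's Lemma.

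\begin{nazarov} \cite{nazarov}
There is an absolute constant $C\ge1$ with the following property. If $F(y)=\sum_{j=1}^tc_je^{i\lambda_jy}$ with $c_j\in\C$ and $\lambda_j\in\R$, $I$ is a bounded interval, and $E\subseteq I$ has Lebesgue measure $|E|>0$, then $\sup_I|F|\le(C|I|/|E|)^{t-1}\sup_E|F|$. \qed
\end{nazarov}

\begin{lemma}\label{lemma:rivlin}
For each $t\ge2$ there is a $\chi_t>0$ such that every $t$-nomial $g\in\C[x]$ with no roots in $\D$ satisfies $|g(rz)|\ge\chi_t|g(z)|$ whenever $|z|=1$ and $0<r<1$.
\end{lemma}

\pf Replacing $g(x)$ by $g(r'x)$ and letting $r'\to1^-$, we may assume $g$ has no roots in $\overline{\D}$. Let $u:=-\log r$, let $F(y):=g(ze^{iuy})/g(z)$, and let $\mu$ be the probability measure $\frac{dy}{\pi(1+y^2)}$ on $\R$. We have $\int e^{inuy}d\mu=r^n$ for $n\ge0$. Integrating the power series of $\log g$ term by term, we obtain
\[ \log|g(rz)/g(z)|=\int\log|F|\,d\mu. \]
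Fix $s>0$ and let $Y:=e^{s/(2t-2)}$. Since $F(0)=1$, Nazarov's Inequality shows that $\{y\in[-Y,Y] : |F(y)|\le e^{-s}\}$ has Lebesgue measure at most $2CYe^{-s/(t-1)}=2C/Y$. Also $\mu(\R\setminus[-Y,Y])\le1/Y$. So $\mu\{|F|\le e^{-s}\}\le(C+1)e^{-s/(2t-2)}$. Integrating over $s>0$ gives $\int\log|F|\,d\mu\ge-(C+1)(2t-2)$. \qed

\section{Crossings of the Real Axis and Their Signs}\label{sec:cross}
We now prove the two lemmata (\ref{lemma:four} and \ref{lemma:five}) behind our hardness results. Throughout this section $a,K,M,S,\sigma$ are as in Lemma \ref{lemma:cubic}, $M$ exceeds a sufficiently large absolute constant, and
\[ p:=M^{10}. \]
We first choose an exponent $q$ that turns the solutions of $p\theta+\theta^3\approx\nu\pi k$ into values of our cubic.

\begin{lemma}\label{lemma:phase}
Given $\nu\in\{1,2\}$ we can compute, in polynomial time, an integer $q$ with $p^3\le q\le p^4/M$ and the following property. If $k\in\Z$, $|k|\le M$, $\theta\in\R$, and $|p\theta+\theta^3-\nu\pi k|\le\xi\le1$, then
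\[ q\theta\equiv-\frac{2\pi(k^3-ak)}{M}+O\!\left(p^3\xi+\frac{M^4}{p^3}\right)\pmod{2\pi}. \]
\end{lemma}

\pf Using $O(\log p)$ bits of $\pi$, find an integer $q$ with
\[ q\equiv\frac{2pa}{\nu M}\pmod{2p}\qquad\text{and}\qquad\left|q-\frac{2p^4}{\nu^3\pi^2M}\right|\le2p. \]
The stated bounds on $q$ hold because $M$ is large. Let $y:=\nu\pi k/p$. Since $|p\theta+\theta^3|\ge p|\theta|$, both $\theta$ and $y$ are $O(M/p)$. We have $\theta=y-\theta^3/p+O(\xi/p)$, so $\theta-y=O(M^3/p^4+\xi/p)$ and $\theta^3-y^3=O(M^5/p^6+\xi)$. Substituting back and multiplying by $q$ gives
\[ q\theta=qy-\frac{qy^3}{p}+O\!\left(p^3\xi+\frac{M^4}{p^3}\right). \]
The congruence defining $q$ gives $qy\equiv2\pi ak/M\pmod{2\pi}$. The inequality defining $q$ gives $qy^3/p=2\pi k^3/M+O(M^3/p^3)$. \qed

\medskip
We will use the lemma as follows. Suppose $|k|\le10K$ and $\Phi\equiv-2\pi(k^3-ak)/M+E\pmod{2\pi}$ with $|E|\le\pi/M$. The distance from $\Phi$ to $\pi+2\pi\Z$ is $|E|$ if $k\in S$, and at least $\pi/M$ otherwise. Therefore
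\begin{equation}\label{eqn:cos}
1+\cos\Phi\le E^2/2\ \text{ if } k\in S,\qquad\qquad 1+\cos\Phi\ge2/M^2\ \text{ if } k\notin S.
\end{equation}

\subsection{Four Terms}
\begin{lemma}\label{lemma:four}
Take $q$ from Lemma \ref{lemma:phase} with $\nu=1$. Let $r:=p+q$, $\gamma:=20K^2/p^2$, and
\[ f_4(x):=\frac{1+\gamma}{2}\left(1+x^{2r}\right)+2x^{r+p+1}-x^{r+p+2}. \]
Then $|f_4|\ge p^{-7}$ on the unit circle, and $N(f_4)=r+p+1-2\sigma$.
\end{lemma}

\pf Let $g(\theta):=e^{-ir\theta}f_4(e^{i\theta})$. Then $g(\theta)=(1+\gamma)\cos(r\theta)+R(\theta)e^{i\psi(\theta)}$, where
\[ R(\theta):=|2-e^{i\theta}|,\qquad \psi(\theta):=(p+1)\theta-\sum_{j\ge1}\frac{\sin(j\theta)}{j2^j}. \]
Since $\sum_j2^{-j}=1$ and $\sum_jj^22^{-j}=6$, we have
\[ p\le\psi'\le p+2\qquad\text{and}\qquad\psi(\theta)=p\theta+\theta^3+O(|\theta|^5). \]
From $R^2=1+8\sin^2(\theta/2)$ and $1\le R\le3$ we also get
\[ 2\theta^2/\pi^2\le R(\theta)-1\le\theta^2\qquad(|\theta|\le\pi). \]

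We will apply Lemma \ref{lemma:wind} with $m=p+1$. For $-m<k\le m$ the crossing points satisfy $\frac{\pi|k|}{p+2}\le|\theta_k|\le\frac{\pi|k|}{p}$. Setting $\Phi_k:=r\theta_k-\pi k$, we have
\begin{equation}\label{eqn:four}
(-1)^kg(\theta_k)=(R(\theta_k)-1)-\gamma+(1+\gamma)(1+\cos\Phi_k).
\end{equation}
When $|k|\le10K$, Lemma \ref{lemma:phase} applies to $\theta_k$ with $\xi=O(M^5/p^5)$. Also $\Phi_k-q\theta_k=p\theta_k-\pi k=O(M^3/p^3)$. So (\ref{eqn:cos}) holds for $\Phi_k$ with $E=O(M^5/p^2)=O(p^{-3/2})$. There are three cases.
\begin{itemize}
\item If $|k|>10K$ then $R(\theta_k)-1\ge2k^2/(p+2)^2\ge k^2/p^2\ge5\gamma$. So (\ref{eqn:four}) is at least $4\gamma$.
\item If $|k|\le10K$ and $k\notin S$ then (\ref{eqn:four}) is at least $2/M^2-\gamma\ge\gamma$.
\item If $k\in S$ then $|k|\le K$, so $R(\theta_k)-1\le\pi^2K^2/p^2\le\gamma/2$. So (\ref{eqn:four}) is at most $-\gamma/2+O(p^{-3})\le-\gamma/4$.
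\end{itemize}
Thus $(-1)^kg(\theta_k)<0$ exactly when $k\in S$, and $|g(\theta_k)|\ge\gamma/4\ge p^{-2}$ always. Also $|g'|=O(q)\le p^4$. By Lemma \ref{lemma:wind}, $|g|\ge p^{-7}$ and $g$ has winding number $p+1-2\sigma$. Multiplying by $e^{ir\theta}$ adds $r$ to the winding number. \qed

\subsection{Five Terms}
To encode stability we must remove the $r+p+1$ roots that are present regardless of $\sigma$. We replace $2-x$ by a quadratic whose absolute value on the unit circle has a minimum of order four.

\begin{lemma}\label{lemma:five}
Take $q$ from Lemma \ref{lemma:phase} with $\nu=2$. Let $\gamma:=(10K/p)^4$, $\delta:=2M^2\gamma$, $b:=1+\gamma-\delta$, and
\[ f_5(x):=3-3x+x^2-bx^{p-1}+\delta x^{p+q-1}. \]
Then $|f_5|\ge p^{-7}$ on the unit circle, and $N(f_5)=2\sigma$.
\end{lemma}

\pf Note that $\delta\le2M^6/p^4$ and $q\delta\le2M^5$. Let $A(x):=3-3x+x^2$. Its roots have absolute value $\sqrt3$, and direct calculation gives
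\[ |A(e^{i\theta})|^2=1+48\sin^4(\theta/2),\qquad xA(x)=1+(x-1)^3. \]
The continuous argument of $A(e^{i\theta})$ that vanishes at $\theta=0$ is smooth, odd, and $2\pi$-periodic. By the second identity it equals $-\theta-\theta^3+O(\theta^4)$, and oddness improves the error to $O(|\theta|^5)$.

Define
\[ W(\theta):=\frac{e^{i(p-1)\theta}\,(b-\delta e^{iq\theta})}{A(e^{i\theta})},\qquad g:=W-1. \]
Then $f_5(e^{i\theta})=-A(e^{i\theta})g(\theta)$. Since $A$ has no roots in $\overline{\D}$, and $|A|\ge1$ on the unit circle, it suffices to show that $|g|\ge p^{-7}$ and that $g$ has winding number $2\sigma$.

Write $W=Re^{i\psi}$ with $R>0$, $\psi$ continuous, and $\psi(0)=0$. Then $R\ge(b-\delta)/7\ge1/8$, the function $\psi$ is odd, and
\[ \psi'=p+O(M^5),\qquad\psi(\theta)=p\theta+\theta^3+O(|\theta|^5+\delta). \]
We will apply Lemma \ref{lemma:wind} with $m=p-1$. At an odd index $j$ we have $(-1)^jg(\theta_j)=R(\theta_j)+1>1$. At an even index $2k\in(-m,m]$ we have $\frac{6|k|}{p}\le|\theta_{2k}|\le\frac{7|k|}{p}$, and $g(\theta_{2k})=R(\theta_{2k})-1$ has the same sign as
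\begin{align*}
\Delta_k&:=\big|b-\delta e^{iq\theta_{2k}}\big|^2-\big|A(e^{i\theta_{2k}})\big|^2\\
&\phantom{:}=2\gamma+\gamma^2-2b\delta\big(1+\cos(q\theta_{2k})\big)-48\sin^4(\theta_{2k}/2).
\end{align*}
When $|k|\le10K$, Lemma \ref{lemma:phase} applies to $\theta_{2k}$ with $\xi=O(M^6/p^4)$. So (\ref{eqn:cos}) holds for $\Phi=q\theta_{2k}$ with $E=O(M^{-4})$. Again there are three cases.
\begin{itemize}
\item If $|k|>10K$ then $|\sin(\theta_{2k}/2)|\ge|\theta_{2k}|/\pi\ge10K/p$. So $\Delta_k\le3\gamma-48\gamma$.
\item If $|k|\le10K$ and $k\notin S$ then $\Delta_k\le3\gamma-8b\gamma\le-\gamma$.
\item If $k\in S$ then $48\sin^4(\theta_{2k}/2)\le3(7K/p)^4<\frac34\gamma$. So $\Delta_k\ge\frac54\gamma-O(\gamma/M^6)\ge\gamma$.
\end{itemize}
Of the $m$ even indices, exactly $m-2\sigma$ therefore have $g(\theta_{2k})<0$. Since $|A|\le7$ and $|b-\delta e^{iq\theta}|\le2$, we also get $|g(\theta_{2k})|\ge|\Delta_k|/(7\cdot9)\ge p^{-4}$. Finally, $|g'|=O(p+q\delta)\le p^2$. Lemma \ref{lemma:wind} now gives $|g|\ge p^{-7}$ and winding number $2\sigma$. \qed

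\section{An Algorithm for Tetranomials and Its Complexity}\label{sec:algor}
It is convenient to reverse our polynomial and look for its smallest root. So consider
\[ g(x)=1-\sum_{j=1}^{t-1}(-1)^{s_j}w_jx^{a_j},\qquad w_j>0,\quad s_j\in\{0,1\},\quad 0<a_1<\cdots<a_{t-1}. \]
In this section $a$ and $s$ denote the vectors $(a_j)$ and $(s_j)$. Let $\eta:=\sum_jw_j-1$. If $\eta\le0$ then $g$ has no roots in $\D$, so suppose $\eta>0$. Call $\phi\in\R^{t-1}$ a {\em phase vector} if $\phi\equiv\pi s+\theta a\pmod{2\pi\Z^{t-1}}$ for some $\theta\in\R$. In that case
\begin{equation}\label{eqn:phase}
g(re^{i\theta})=1-\sum_jw_jr^{a_j}e^{i\phi_j}\qquad\text{for all } r>0.
\end{equation}
The existence of a root in $\D$ is governed by the positive definite quadratic form
\[ Q(\phi):=\frac1\eta\sum_jw_j\phi_j^2+\frac1{\eta^2}\Big(\sum_jw_j\phi_j\Big)^2. \]

\begin{lemma}\label{lemma:ellipsoid}
Fix a rational $\kappa$ with $0<\kappa<\min\{1,\chi_t/6\}$.
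\begin{enumerate}
\item If $re^{i\theta}$ is a root of $g$ with $0<r\le1$, and $\phi\in[-\pi,\pi]^{t-1}$ is a phase vector for this $\theta$, then $Q(\phi)\le49$.
\item If some phase vector satisfies $Q(\phi)\le\kappa^2$ then $g$ has a root in $\D$.
\end{enumerate}
\end{lemma}

\pf (1) Let $w'_j:=w_jr^{a_j}\le w_j$ and $\eta':=\sum_j(w_j-w'_j)$. Since $\sum_jw'_je^{i\phi_j}=1$, we have $\sum_jw'_j\ge1$, that is, $\eta'\le\eta$. We also have $\sum_jw'_j(1-\cos\phi_j)=\eta-\eta'$ and $\sum_jw'_j\sin\phi_j=0$. Hence
\[ \sum_jw_j(1-\cos\phi_j)\le(\eta-\eta')+2\eta'\le2\eta,\qquad\Big|\sum_jw_j\sin\phi_j\Big|\le\eta. \]
For $|y|\le\pi$ we have $1-\cos y\ge2y^2/\pi^2$ and $|y-\sin y|\le y^2/2$. So $\sum_jw_j\phi_j^2\le\pi^2\eta$ and $|\sum_jw_j\phi_j|\le(1+\pi^2/2)\eta\le6\eta$. Thus $Q(\phi)\le\pi^2+36\le49$.

(2) The hypothesis gives $\sum_jw_j\phi_j^2\le\kappa^2\eta$ and $|\sum_jw_j\phi_j|\le\kappa\eta$. Let $\theta$ correspond to $\phi$. Then
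\[ \mathrm{Re}\,g(e^{i\theta})=-\eta+\sum_jw_j(1-\cos\phi_j)\le-\eta/2. \]
Choose $r\in(0,1)$ so that the numbers $w'_j:=w_jr^{a_j}$ sum to $1$. Then $g(re^{i\theta})=\sum_jw'_j(1-e^{i\phi_j})$, so
\[ |g(re^{i\theta})|\le\Big|\sum_jw_j\phi_j\Big|+\sum_j(w_j-w'_j)|\phi_j|+\frac12\sum_jw_j\phi_j^2. \]
Since $\sum_j(w_j-w'_j)=\eta$, the Cauchy--Schwarz Inequality bounds the middle term by $\kappa\eta$. So $|g(re^{i\theta})|\le3\kappa\eta\le6\kappa|g(e^{i\theta})|<\chi_t|g(e^{i\theta})|$. By Lemma \ref{lemma:rivlin}, $g$ must have a root in $\D$. \qed

\medskip
We now take $t=4$, so that $\kappa$ is an absolute constant, and we identify $Q$ with its symmetric matrix. We need one more standard tool.

\begin{thm}\label{thm:qe} \cite{collins} (see also \cite[Ch.\ 11]{bpr})
Suppose $Y\subseteq\R$ is defined by a first-order formula over the real field, with rational coefficients and a fixed number of variables. Then $Y$ can be written explicitly as a finite union of points and intervals, with real algebraic or infinite endpoints, in time polynomial in the length of the formula and the degrees of its polynomials. \qed
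\end{thm}

\begin{algor}\label{algor:main}\mbox{}\\
{\bf Input:} A polynomial $g$ as above with $t=4$ and $w_1,w_2,w_3\in\Q$, and a rational $\delta\in(0,1)$.\\
{\bf Output:} A true declaration, which is one of the following:
\begin{itemize}
\item[(A)] $|g(z)|\le2\delta$ for some $z\in\overline{\D}$.
\item[(B)] $g$ has no roots in $\D$.
\end{itemize}
{\bf Description:}
\begin{itemize}
\item[0.] If $\eta\le0$ then output (B) and stop.
\item[1.] Find a basis $b_1,b_2$ of the lattice $\{b\in\Z^3 : b\cdot a=0\}$ whose Gram matrix $G_{ij}:=b_i^\top Q^{-1}b_j$ satisfies $2|G_{12}|\le G_{11}\le G_{22}$.
\item[2.] If $G_{11}\ge40/\kappa^2$ then output (A) and stop.
\item[3.] Construct a piecewise polynomial function $F$ on $\Omega:=[0,\infty)\times[-1,1]^3$, with coefficients in $\Q(i)$, such that
\[ \Big|F(u,v)-\Big(1-\sum_{j=1}^3w_je^{-a_ju+i\pi v_j}\Big)\Big|\le\delta\qquad\text{for all }(u,v)\in\Omega. \]
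\item[4.] For each integer $m$ with $|m|\le15/\kappa$ and $m\equiv b_1\cdot s\pmod2$, compute
\[ Y_m:=\{b_2\cdot v \;:\; (u,v)\in\Omega,\ b_1\cdot v=m,\ |F(u,v)|^2\le\delta^2\}. \]
\item[5.] If some $Y_m$ contains an integer congruent to $b_2\cdot s$ modulo $2$ then output (A). Otherwise output (B).
\end{itemize}
\end{algor}

\begin{lemma}\label{lemma:algor}
Algorithm \ref{algor:main} is correct, and takes time polynomial in the bit length of its input.
\end{lemma}

\pf Step 0 is correct by the Triangle Inequality. Let $B$ be the $2\times3$ matrix with rows $b_1,b_2$. Its real kernel is $\R a$. The lattice in Step 1 is a direct summand of $\Z^3$, so $B\Z^3=\Z^2$. It follows that
\begin{equation}\label{eqn:lattice}
\phi\text{ is a phase vector}\iff B\phi\equiv\pi Bs\pmod{2\pi\Z^2}.
\end{equation}

Suppose we stop in Step 2. The inequalities in Step 1 give
\[ x^\top Gx\ge G_{11}(x_1^2-|x_1x_2|+x_2^2)\ge G_{11}|x|^2/2\qquad(x\in\R^2). \]
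So the eigenvalues of $G^{-1}$ are at most $2/G_{11}$. Choose $y\in\{0,\pi\}^2$ with $y\equiv\pi Bs\pmod{2\pi\Z^2}$, and let $\phi:=Q^{-1}B^\top G^{-1}y$. Then $B\phi=y$, so $\phi$ is a phase vector. Moreover $Q(\phi)=y^\top G^{-1}y\le4\pi^2/G_{11}\le\kappa^2$. By Lemma \ref{lemma:ellipsoid}(2), $g$ has a root in $\D$, so (A) is true.

Suppose we output (A) in Step 5, and let $(u,v)\in\Omega$ give rise to the integer found. By (\ref{eqn:lattice}), $\pi v$ is a phase vector for some $\theta$. By (\ref{eqn:phase}) and Step 3 we get $|g(e^{-u+i\theta})|\le2\delta$, so (A) is true.

Conversely, suppose we reach Step 5 and $g$ has a root $e^{-u+i\theta}\in\D$. Choose $v\in[-1,1]^3$ so that $\pi v$ is a phase vector for $\theta$. Then $|F(u,v)|\le\delta$. By (\ref{eqn:lattice}), $b_1\cdot v$ and $b_2\cdot v$ are integers of the required parities. By the Cauchy--Schwarz Inequality and Lemma \ref{lemma:ellipsoid}(1),
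\[ \pi|b_1\cdot v|\le\sqrt{G_{11}\,Q(\pi v)}\le7\sqrt{40}/\kappa<15\pi/\kappa. \]
So we output (A). Hence (B) is output only when it is true.

We turn to the running time. Step 1 is a Hermite normal form computation followed by Lagrange--Gauss reduction of a rational binary quadratic form, and both take polynomial time. For Step 3 let $T:=\lceil\log_2((1+\eta)/\delta)\rceil$. Since $\sum_jw_j=1+\eta$, it is enough to approximate each $e^{-a_ju+i\pi v_j}$ within $2^{-T}$. Where $a_ju>T$ we use $0$. Where $a_ju\le T$ we replace $\pi$ by a rational approximation with $O(T)$ bits, and $\exp$ by its Taylor polynomial of degree $O(T)$. So $F$ has at most four pieces, each of polynomial degree and bit length.

Step 4 involves $O(1)$ sets, each defined by a formula in five variables. So it takes polynomial time by Theorem \ref{thm:qe}. Step 5 only requires locating the resulting algebraic endpoints relative to the integers, which also takes polynomial time. \qed

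\begin{rem}
Lemma \ref{lemma:ellipsoid} holds for every $t$. For $t=5$, however, the analogue of Step 5 asks for an integer point in a {\em planar} semi-algebraic set. Lemma \ref{lemma:five} reflects the fact that such a set can be a thin neighborhood of a cubic arc. \dia
\end{rem}

\section{Root-Free Annuli and Proving Theorems \ref{thm:count} and \ref{thm:radius}}\label{sec:proof}
We first check that the roots of our hard instances stay away from the unit circle.

\begin{lemma}\label{lemma:annulus}
Let $f$ be $f_4$ or $f_5$, and let $d$ be its degree. Then $d^{-4}\le p^{-12}$, and $|f(z)|\ge p^{-7}/2$ whenever $\big||z|-1\big|\le2p^{-12}$.
\end{lemma}

\pf We have $p^3\le d\le p^4$, and the absolute values of the coefficients of $f$ sum to at most $10$. So $|f'(z)|\le30p^4$ for $|z|\le1+2p^{-12}$. Moving radially from the unit circle, and using Lemma \ref{lemma:four} or \ref{lemma:five}, we get $|f(z)|\ge p^{-7}-60p^{-8}\ge p^{-7}/2$. \qed

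\subsection{The Proof of Theorem \ref{thm:count}}
(1) Monomials and binomials are immediate. For $e\ge1$ we have $N(x^ef)=e+N(f)$ and $N(f(x^e))=eN(f)$, so we may assume $f$ is as in Bohl's Theorem. If there is no triangle, or the triangle is degenerate, that theorem gives $N(f)$ by rational arithmetic. So assume the triangle is non-degenerate. The coefficients are real, so $2P\in\Z$. It is therefore enough to find $\lfloor2\omega\rfloor$ and to decide whether $2\omega\in\Z$.

By the Law of Cosines, $e^{i\omega_1}$ and $e^{i\omega_2}$ are roots of integer quadratics with coefficients $O(H^2)$, so they have height $O(\log H)$. We have $0<2\omega<n$, and for each integer $k\in[0,n]$,
\[ i\pi(2\omega-k)=n\log e^{i\omega_2}+m\log e^{i\omega_1}-k\log(-1). \]
By Theorem \ref{thm:bw}, there is an explicit $L=O(\log^2H\log d)$ such that $2\omega$ is either an integer or at distance at least $2^{-L}$ from $\Z$. Computing $2\omega$ within $2^{-L-2}$ settles both questions in polynomial time.

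(2) Given an instance of {\sc Subset Sum}, Lemmata \ref{lemma:cubic} and \ref{lemma:phase} let us write down the integer tetranomial $f:=2p^2f_4$ in polynomial time. By Lemma \ref{lemma:four}, $\sigma=(r+p+1-N(f))/2$. By Lemma \ref{lemma:annulus}, no root of $f$ lies within $d^{-4}$ of the unit circle. \qed

\subsection{The Proof of Theorem \ref{thm:radius}}
(1) If $f$ is a monomial then $\rho(f)=0$. Otherwise we divide by a power of $x$ and assume $f(0)\neq0$. Let $g$ be the multiple of $x^df(1/x)$ with $g(0)=1$. Its smallest root has absolute value $\mu:=1/\rho(f)$. Cauchy's bound gives $\rho(f)\le1+H$, and considering the product of the roots of $g$ gives $\mu^d\le H$. So, with $L:=\lceil\log_2(1+H)\rceil$, we have $\log\mu\in[-L,L/d]$. Set
\[ \eps:=2^{-\ell-L-3},\qquad D:=d+2,\qquad\delta:=\frac1{50}\left(\frac{\eps}{4D}\right)^3. \]
Then Lemma \ref{lemma:near}, with $t=4$, applies to any value of absolute value at most $5\delta$.

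Let $\lambda\in[-L,L/d]$ be rational, and put $g_\lambda(x):=g(e^\lambda x)$. The coefficients of $g_\lambda$ have absolute value at most $He^L$. So in polynomial time we can replace each non-constant coefficient by a nonzero rational within $\delta$ of it. If there are fewer than four terms, we also add $\delta x^{d+1}$, and if necessary $\delta x^{d+2}$. The result $\tilde g$ has exactly four terms and degree at most $D$, and $|\tilde g-g_\lambda|\le3\delta$ on $\overline{\D}$. Run Algorithm \ref{algor:main} on $(\tilde g,\delta)$.

If the output is (A) then $|g_\lambda(z)|\le5\delta$ for some $z\in\overline{\D}$. By Lemma \ref{lemma:near}, $g_\lambda$ has a root of absolute value at most $1+\eps$. So $\log\mu\le\lambda+\eps$.

If the output is (B) then $\log\mu\ge\lambda-\eps$. Otherwise $g_\lambda$ would have a root $z$ with $|z|<e^{-\eps}$. We would then have $|\tilde g(z)|\le3\delta$, and Lemma \ref{lemma:near} would give a root of $\tilde g$ of absolute value less than $(1+\eps)e^{-\eps}<1$.

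We can therefore bisect, maintaining an interval $[\lambda_1,\lambda_2]$ with $\lambda_1-\eps\le\log\mu\le\lambda_2+\eps$. After $O(\ell+L)$ steps its midpoint $\lambda$ is within $2\eps$ of $\log\mu$. Then $|e^{-\lambda}-\rho(f)|\le2^L\cdot4\eps=2^{-\ell-1}$, and we output $e^{-\lambda}$ to accuracy $2^{-\ell-1}$. By Lemma \ref{lemma:algor}, the total time is $(\ell+\log(dH))^{O(1)}$.

(2) Given an instance of {\sc Subset Sum}, let $d:=p+q-1$ and $f:=p^4x^df_5(1/x)$. This is an integer pentanomial, computable in polynomial time, whose roots are the reciprocals of those of $f_5$. We apply Lemmata \ref{lemma:five} and \ref{lemma:annulus}. If $\sigma=0$ then every root of $f_5$ has absolute value greater than $1+2p^{-12}$, so $\rho(f)<1-p^{-12}\le1-d^{-4}$. If $\sigma>0$ then some root of $f_5$ has absolute value less than $1-2p^{-12}$, so $\rho(f)>1+d^{-4}$. \qed

\subsection{The Proof of Corollary \ref{cor:mahler}}
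Let $\lambda:=p^{-12}$. By Lemma \ref{lemma:annulus}, $f_4$ has no roots with $1\le|z|\le e^\lambda$. So Jensen's Formula gives
\[ \mathrm{m}\big(f_4(e^\lambda x)\big)-\mathrm{m}(f_4)=\lambda N(f_4). \]
Obtain $\tilde f$ by replacing each of the four coefficients of $f_4(e^\lambda x)$ with a multiple of $p^{-20}$ within $p^{-20}$ of it. By Lemma \ref{lemma:annulus}, this changes the values on the unit circle by a factor $1+O(p^{-13})$. Hence
\[ N(f_4)=p^{12}\left(\mathrm{m}(p^{20}\tilde f)-\mathrm{m}(p^{20}f_4)\right)+O(1/p). \]
Both polynomials on the right are integer tetranomials. Approximating their Mahler measures within $p^{-13}$ therefore determines $N(f_4)$, and thus $\sigma$. \qed

\end{document}
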